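# Strong convergence rates for splitting approximations of focusing stochastic Schrödinger equations in planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove algebraic $L^p(\mathbb P)$-error bounds for spectral and finite element splitting approximations of the focusing cubic Schrödinger equation with conservative multiplicative noise in bounded planar domains, for every mass below that of the ground state. The main step is to show that the time integral of the squared supremum norm of the solution has exponential moments of all orders.

*AMS subject classification:* 60H15; 60H35; 35Q55; 65C30.

*Keywords:* focusing stochastic Schrödinger equation, ground state, exponential moments, interaction Morawetz estimate, splitting methods, strong convergence rates.

## 1 Introduction

Nonlinear Schrödinger equations with a random potential describe waves in fluctuating media. The focusing cubic equation in two dimensions, for instance, models energy transport in molecular monolayers [1]. Its solutions can collapse once their mass reaches that of the ground state. Algebraic strong convergence rates are known for the cubic equation on an interval, but we know of no such rate for the two-dimensional focusing equation. The following theorem provides rates for all masses below the collapse threshold, with no restriction on the noise intensity or the time horizon.

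**Theorem 1.1.** *Let $\mathcal O\subset\mathbb R^2$ be a bounded domain which is convex or of class $C^2$, let $D=H^2(\mathcal O;\mathbb C)\cap H^1_0(\mathcal O;\mathbb C)$, let $Q\in H^1(\mathbb R^2)$ be the positive radial solution of $\Delta Q-Q+Q^3=0$, let $T\in(0,\infty)$, $\lambda\in\mathbb R$, $\xi\in D$ satisfy*
$$\lambda\|\xi\|_{L^2(\mathcal O)}^2<\|Q\|_{L^2(\mathbb R^2)}^2,\tag{1.1}$$
*let $q_k\in H^2(\mathcal O;\mathbb R)$, $k\in\mathbb N$, satisfy $\sum_k(\|q_k\|_{H^2}^2+\|\nabla q_k\|_{L^\infty}^2)<\infty$, let $\beta_k$, $k\in\mathbb N$, be independent Brownian motions with respect to a normal filtration, and let $W=\sum_kq_k\beta_k$. Then*
$$du=i(\Delta u+\lambda|u|^2u)\,dt+iu\circ dW,\qquad u_0=\xi,\tag{1.2}$$
*has a unique mild solution on $[0,T]$ with continuous paths in $D$, and for all $c,p\in(0,\infty)$*
$$\mathbb E\Big[\exp\Big(c\int_0^T\|u_t\|_{L^\infty}^2\,dt\Big)+\sup_{t\le T}\|u_t\|_{H^2}^p\Big]<\infty .\tag{1.3}$$
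*Moreover, for $n\in\mathbb N$, $\tau=T/n$, $t_m=m\tau$, a finite-dimensional space $\mathbb S\subset L^\infty(\mathcal O;\mathbb C)$ with $L^2$-orthogonal projection $P$, and a unitary map $G$ on $\mathbb S$, let $Y_0=P\xi$ and*
$$Y_{m+1}=GP\Big[\exp\big(i\lambda\tau|Y_m|^2+i(W_{t_{m+1}}-W_{t_m})\big)Y_m\Big].\tag{1.4}$$
*Then for every $p\in(0,\infty)$ there is $C\in\mathbb R$, independent of $n$, $N$ and $h$, such that $\mathcal E_p=(\mathbb E\max_{m\le n}\|u_{t_m}-Y_m\|_{L^2}^p)^{1/p}$ satisfies the following bounds.*

*(i) If $\mathbb S$ is spanned by the first $N$ Dirichlet eigenfunctions and $G=e^{i\tau\Delta}$, then*
$$\mathcal E_p\le C(N^{-1}+n^{-1}).$$

*(ii) If $\mathcal O$ is a convex polygon, $\mathbb S\subset H^1_0$ is the piecewise linear finite element space of mesh size $h$ from a fixed quasi-uniform family, $\Delta_h$ is its discrete Laplacian, and $G=(I+\frac{i\tau}2\Delta_h)(I-\frac{i\tau}2\Delta_h)^{-1}$, then*
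$$\mathcal E_p\le C(h+n^{-2/3}).$$

Theorem 1.1 is obtained by combining Proposition 5.1 and Corollary 5.5.

The focusing case is $\lambda>0$. For $\lambda\le0$ condition (1.1) is void. The condition cannot be relaxed to a non-strict inequality: for smooth $\mathcal O$, $\lambda=1$ and $q_k=0$ there are solutions with the mass of $Q$ which blow up in finite time [6]. The method (1.4) is the Lie splitting, with the projection $P$ evaluated exactly. It involves no taming and no nonlinear equations, and the time step need not be coupled to the spatial resolution. The lower rates in (ii) come from discretizing the linear flow for data that are only in $H^2$. We do not address lower error bounds.

Numerical methods for stochastic Schrödinger equations with power nonlinearities were first shown to converge in probability, almost surely, or on large subsets of the sample space; see [9, 15, 16, 27]. In particular, Liu [27] obtained order one for a splitting method in probability and almost surely. Strong rates on an interval are due to Cui, Hong & Liu [13] and Cui, Hong, Liu & Zhou [14]. The latter paper is the closest predecessor of Theorem 1.1. It treats $H^2$ data with Dirichlet conditions and obtains temporal order $1/2$. In two dimensions, Cui [12] proved strong convergence by means of a logarithmic auxiliary functional and tail estimates; as far as we know, that approach gives no algebraic rate for the focusing equation. Strong rates are also available for smooth nonlocal nonlinearities [3] and for equations with dissipative damping [23]. For recent progress on the stochastic Korteweg–de Vries equation see [25].

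Our strategy is the one used by Hutzenthaler & Link [22] for stochastic Burgers equations, which builds on [11, 21]. The local Lipschitz constant of the nonlinearity is kept as a random Gronwall exponent in a perturbation estimate, and it is controlled by exponential moments for the solution and its approximations. For (1.2) the exponent is $\int_0^T\|u_t\|_{L^\infty}^2dt$. The energy identity gives Gaussian tails for $\|\nabla u\|_{L^2}$. In one dimension this suffices, since $\|u\|_{L^\infty}^2\le C\|\nabla u\|_{L^2}$ at fixed mass. In two dimensions $\|u\|_{L^\infty}^2$ scales like $\|\nabla u\|_{L^2}^2$ and is not even bounded by it, and there is no dissipation to compensate. We show instead that a solution below the ground state mass cannot stay concentrated for a substantial part of the time.

The tool for this is an interaction Morawetz estimate. Such estimates originate in Colliander, Keel, Staffilani, Takaoka & Tao [10], and Planchon & Vega [28] developed them for domains with boundary. The idea of making them coercive in the focusing case through a localized sharp Gagliardo–Nirenberg inequality is due to Dodson [17]; see also [18]. We use a nearly quadratic weight whose exponent depends on the distance to the threshold. High frequencies are treated on frequency-dependent time intervals, as in [7, 24]. The known Strichartz estimates in bounded domains lose derivatives [2], and we do not use them. The dispersive gain that we need follows from the same Morawetz estimate applied to the linear flow.

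The article has four further sections. Section 2 contains the Morawetz estimates, and Section 3 derives exponential moments from them. Section 4 gives a perturbation estimate that allows downward jumps. Section 5 transfers the exponential moments to the stopped approximations and proves the convergence rates. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\mathcal O)$, $\|\cdot\|=\|\cdot\|_2$, $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, $M_Q=\|Q\|^2_{L^2(\mathbb R^2)}$ and $\lambda^+=\max\{\lambda,0\}$.

## 2 Morawetz estimates for stochastic Schrödinger equations in bounded domains

Lemma 2.2 records the balance laws of (1.2), and Lemma 2.3 localizes the sharp Gagliardo–Nirenberg inequality. Lemma 2.4 is the interaction estimate. Lemma 2.5 deduces from it a bound for the linear flow on short time intervals. In this section the constants $C$ depend only on $\mathcal O$.

**Setting 2.1.** Let $\mathcal O,D,Q,T,(q_k),(\beta_k),W$ be as in Theorem 1.1, let $\lambda\in\mathbb R$ and $\xi\in D$, and put
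$$M=\|\xi\|^2,\quad \eta^2=\sum_k\|\nabla q_k\|_\infty^2,\quad F=\sum_kq_k^2\in H^2,\quad \Phi(f)=i\lambda|f|^2f-\tfrac12Ff .$$
Let $S_t=e^{it\Delta}$ be the Dirichlet Schrödinger group. A *local solution* is a pair $(u,\sigma)$, where $\sigma\le T$ is a stopping time and $u$ is a bounded, adapted, continuous $D$-valued process on $[0,\sigma]$ such that $w_t=S_{-(t\wedge\sigma)}u_{t\wedge\sigma}$ satisfies
$$w_t=\xi+\int_0^{t\wedge\sigma}S_{-s}\Phi(u_s)\,ds+\sum_k\int_0^{t\wedge\sigma}S_{-s}(iq_ku_s)\,d\beta_k(s).\tag{2.1}$$
For a local solution let $\rho=|u|^2$ and $j=\operatorname{Im}(\bar u\nabla u)$, and let $\nu$ denote the outer normal of $\mathcal O$.

Equation (2.1) is the mild Itô form of (1.2). It implies that $du=(i\Delta u+\Phi(u))dt+\sum_kiq_ku\,d\beta_k$ holds in $L^2$.

We use the following standard facts. The domain of the Dirichlet Laplacian is $D$, and $\|\Delta\cdot\|$ is equivalent to the $H^2$-norm on $D$ [19, Chapters 2 and 3]. The group $S_t$ preserves $\|f\|$, $\|\nabla f\|$ and $\|\Delta f\|$. For $f\in D$ and $q\in H^2$, the Gagliardo–Nirenberg inequalities give (cf. [5])
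$$\|f\|_\infty^2\le C\|f\|\|\Delta f\|,\qquad \|f\|_\infty^3\le C\|f\|_4^2\|\Delta f\|,\qquad\|f\|_6^3\le C\|f\|\|\nabla f\|^2,\tag{2.2}$$
$$\|\Delta(|f|^2f)\|\le C\|f\|_\infty^2\|\Delta f\|,\qquad\|\Delta(qf)\|\le C\|q\|_{H^2}\|\Delta f\|.\tag{2.3}$$
The Dirichlet heat kernel is nonnegative and dominated by the Gaussian kernel, so
$$\|e^{s\Delta}f\|_\infty\le\|f\|_\infty,\qquad\|e^{s\Delta}f\|_\infty\le Cs^{-1/4}\|f\|_4 .\tag{2.4}$$
Weinstein's inequality [30] states that for $g\in H^1(\mathbb R^2)$
$$\int|g|^4\le\frac2{M_Q}\int|g|^2\int|\nabla g|^2 .\tag{2.5}$$
Finally, every continuous Hilbert space valued local martingale $\mathcal M$ starting at zero satisfies, for $p\ge2$ and with an absolute constant [8, 29],
$$\Big\|\sup_{t\le T}|\mathcal M_t|\Big\|_{L^p(\mathbb P)}\le C\sqrt p\,\big\|\langle\mathcal M\rangle_T^{1/2}\big\|_{L^p(\mathbb P)}.\tag{2.6}$$

**Lemma 2.2.** *Assume Setting 2.1, let $(u,\sigma)$ be a local solution, let $X\in C^\infty(\mathbb R^2;\mathbb R^2)$, and put $E=\frac12\|\nabla u\|^2-\frac\lambda4\|u\|_4^4$ and $J_X=\int X\cdot j$. Then on $[0,\sigma]$ we have $\partial_t\rho=-2\operatorname{div}j$, $\|u\|^2=M$, and*
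$$dE=\tfrac12\sum_k\int\rho|\nabla q_k|^2\,dt+\sum_k\int j\cdot\nabla q_k\,d\beta_k,\tag{2.7}$$
$$\begin{aligned}dJ_X={}&\int\Big(2\operatorname{Re}(\nabla\bar u\cdot DX\,\nabla u)-\tfrac12\rho\,\Delta\operatorname{div}X-\tfrac\lambda2\rho^2\operatorname{div}X\Big)dt\\&-\int_{\partial\mathcal O}(X\cdot\nu)|\partial_\nu u|^2\,dt+\sum_k\int\rho\,X\cdot\nabla q_k\,d\beta_k .\end{aligned}\tag{2.8}$$

*Proof.* Itô's formula for $\int\varphi|u|^2$, $\varphi\in L^\infty$, gives $\partial_t\rho=-2\operatorname{Im}(\bar u\Delta u)=-2\operatorname{div}j$, because the $q_k$ are real. Since $j$ vanishes on $\partial\mathcal O$, the mass is constant.

For the quadratic forms $\|\nabla u\|^2$ and $J_X$ we apply Itô's formula to the spectral projections of $u$ and pass to the limit. This is permitted because $u$ is bounded in $D$ and the derivatives of these forms at $u$ are bounded functionals on $L^2$.

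Identity (2.7) then follows from
$$\langle-\Delta u,i\lambda\rho u\rangle=\tfrac\lambda4\partial_t\|u\|_4^4,\qquad\langle\nabla u,\nabla(iq_ku)\rangle=\int j\cdot\nabla q_k,$$
$$\sum_k\|\nabla(q_ku)\|^2-\langle\nabla u,\nabla(Fu)\rangle=\sum_k\int\rho|\nabla q_k|^2 .$$

The derivative of $J_X$ at $u$ in the direction $g$ is $\operatorname{Im}\int\bar g\,(2X\cdot\nabla u+u\operatorname{div}X)$. For $g=i\lambda\rho u$ it equals $-\frac\lambda2\int\rho^2\operatorname{div}X$, and for $g=iq_ku$ it equals $\int\rho X\cdot\nabla q_k$. For $g=-\frac12Fu$ it equals $-\int FX\cdot j$, which cancels the Itô correction. For $g=i\Delta u$ we use Green's formula and $\nabla u=(\partial_\nu u)\nu$ on $\partial\mathcal O$ to obtain
$$-2\operatorname{Re}\int\Delta\bar u\,X\cdot\nabla u=\int\Big(2\operatorname{Re}(\nabla\bar u\cdot DX\,\nabla u)-|\nabla u|^2\operatorname{div}X\Big)-\int_{\partial\mathcal O}(X\cdot\nu)|\partial_\nu u|^2,$$
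$$-\operatorname{Re}\int\Delta\bar u\;u\operatorname{div}X=\int\Big(|\nabla u|^2\operatorname{div}X-\tfrac12\rho\,\Delta\operatorname{div}X\Big).$$
Adding these terms gives (2.8). ∎

The next lemma localizes (2.5) while keeping its constant.

**Lemma 2.3.** *Let $r>0$, $L\ge1$, let $f\in H^1(\mathbb R^2;\mathbb R)$, and let $\psi:\mathbb R^2\to[0,\infty)$ be bounded and continuous with $\psi(x')\le L\psi(x)$ whenever $|x-x'|\le r$. Then*
$$\int\psi f^4\le\frac{2L}{M_Q}\iint_{|x-z|\le r}\psi(x)f(z)^2|\nabla f(x)|^2\,dz\,dx+Cr^{-2}\sup\psi\,\Big(\int f^2\Big)^2 .$$

*Proof.* Fix a real $\chi\in C_c^\infty(B_{1/2}(0))$ with $\int\chi^4=1$. Put $\chi_y(x)=r^{-1/2}\chi((x-y)/r)$ and $\psi_y=\sup_{B_{r/2}(y)}\psi$. Since $\int\chi_y(x)^4dy=1$, inequality (2.5) for $\chi_yf$ gives
$$\int\psi f^4\le\frac2{M_Q}\int\psi_y\Big(\int\chi_y^2f^2\Big)\Big(\int\chi_y^2|\nabla f|^2-\int\chi_y\Delta\chi_y\,f^2\Big)dy .$$
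If $\chi_y(x)\ne0$, then $\psi_y\le L\psi(x)$. By the Cauchy–Schwarz inequality,
$$\int\chi_y(z)^2\chi_y(x)^2\,dy\le\mathbf 1_{\{|x-z|\le r\}},\qquad\int\chi_y(z)^2|\chi_y\Delta\chi_y|(x)\,dy\le Cr^{-2}.$$
Fubini's theorem yields the claim. ∎

For a local solution we write $f=|u|$, extended by zero, and
$$\Gamma_r=\iint_{|x-y|\le r}\rho(y)|\nabla f(x)|^2\,dx\,dy .$$
Lemma 2.3 with $\psi=1$ gives
$$\|u\|_4^4\le C\Gamma_r+Cr^{-2}M^2 .\tag{2.9}$$
The following estimate will control the time integral of $\Gamma_r$.

**Lemma 2.4.** *Assume Setting 2.1, let $(u,\sigma)$ be a local solution, let $\gamma,r\in(0,1]$, and put*
$$\psi(x)=(r^2+|x|^2)^{-\gamma/2},\qquad A(x)=\psi(x)\Big(I-\frac{\gamma\,xx^{\top}}{r^2+|x|^2}\Big),$$
$$\mathcal D=\iint\rho(y)\Big(2\nabla f(x)\cdot A(x-y)\nabla f(x)-\lambda^+\psi(x-y)\rho(x)^2\Big)dx\,dy .$$
*Then there is a continuous martingale $\mathcal M$ with $\mathcal M_0=0$ and $\langle\mathcal M\rangle_t\le CM^4\eta^2t$ such that*
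$$\int_0^\sigma\mathcal D\,dt\le C\Big(M^{3/2}\sup_{t\le\sigma}\|\nabla u_t\|+M(1+|\lambda|M)\int_0^\sigma\|\nabla u_t\|^2dt+M^2r^{-2-\gamma}\sigma\Big)+|\mathcal M_\sigma| .$$

*Proof.* Let $X(x)=x\psi(x)$. Then $DX=A$ is even, symmetric and positive semidefinite, and
$$|X(x)|\le1+|x|,\qquad0\le\operatorname{div}X\le2\psi,\qquad|\Delta\operatorname{div}X|\le Cr^{-2-\gamma}.$$
Choose a smooth field $X_0$ with $X_0\cdot\nu\ge1+\operatorname{diam}\mathcal O$ almost everywhere on $\partial\mathcal O$. In the convex case a multiple of $x-x_0$ with $x_0\in\mathcal O$ will do, and in the $C^2$ case a multiple of a mollified extension of $\nu$. For $y\in\mathcal O$ put $X^y(x)=X(x-y)-X_0(x)$, so that $X^y\cdot\nu\le0$ on $\partial\mathcal O$. Define
$$\mathcal I=\int\rho(y)J_{X^y}\,dy,\qquad\text{so that}\qquad|\mathcal I|\le CM^{3/2}\|\nabla u\| .$$

By Lemma 2.2, $\rho$ is continuously differentiable in time with values in $L^2$, and the product rule applies to $\mathcal I$. The $k$-th coefficient of its martingale part $\mathcal M$ is $\iint\rho(y)\rho(x)X^y(x)\cdot\nabla q_k(x)$. This is at most $CM^2\|\nabla q_k\|_\infty$ in absolute value, which gives the bound on $\langle\mathcal M\rangle$.

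We next bound the drift of $\mathcal I$ from below. Integration by parts in $y$ gives
$$\int\partial_t\rho(y)\,J_{X^y}\,dy=-2\iint j(x)\cdot A(x-y)j(y)\,dx\,dy .$$
In (2.8) for $X^y$ the boundary contribution is nonnegative. After integration against $\rho(y)$, the interior terms containing $X_0$ are bounded by $CM(1+|\lambda|M)\|\nabla u\|^2$, by Poincaré's inequality and (2.5). The term containing $\Delta\operatorname{div}X$ is bounded by $CM^2r^{-2-\gamma}$. Also $-\frac\lambda2\operatorname{div}X\ge-\lambda^+\psi$.

It remains to treat the terms containing $A=A(x-y)$. Let $b=j/f$ where $f>0$, and $b=0$ elsewhere. For almost every $x$,
$$\operatorname{Re}(\nabla\bar u\cdot A\nabla u)=\nabla f\cdot A\nabla f+b\cdot Ab .$$
Symmetrizing in $x$ and $y$, and writing $z=f(y)b(x)-f(x)b(y)$, we obtain
$$2\iint\big(\rho(y)\,b(x)\cdot Ab(x)-j(x)\cdot Aj(y)\big)\,dx\,dy=\iint z\cdot Az\,dx\,dy\ge0 .$$
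Hence the drift of $\mathcal I$ is at least
$$\mathcal D-CM(1+|\lambda|M)\|\nabla u\|^2-CM^2r^{-2-\gamma}.$$
Integration over $[0,\sigma]$ proves the lemma. ∎

For $K\ge1$ let $\Psi_K=e^{\Delta/(4K^2)}-e^{\Delta/K^2}$. The spectral theorem gives, for $g\in H^1_0$,
$$K\|\Psi_Kg\|+\|\nabla\Psi_Kg\|+K^{-1}\|\Delta\Psi_Kg\|\le C\|\nabla g\|,\tag{2.10}$$
as well as $\|\Psi_Kg\|\le\|g\|$ and $\|\Delta\Psi_Kg\|\le CK^2\|g\|$ for $g\in L^2$. Therefore (2.2) implies
$$\|\Psi_Kg\|_\infty\le C\min\{K\|g\|,\|\nabla g\|\}.\tag{2.11}$$
Averaging along the linear flow improves this bound.

**Lemma 2.5.** *Assume Setting 2.1, and let $K\ge1$, $0<\ell\le1/K$ and $g\in H^1_0$. Then*
$$\int_0^\ell\|S_t\Psi_Kg\|_\infty^2\,dt\le C\ell\,(\ell K^2)^{-2/9}\|\nabla g\|^2 .$$

*Proof.* By (2.10) and homogeneity it suffices to show
$$\int_0^\ell\|v_t\|_\infty^2\,dt\le C(\ell K^2)^{7/9}$$
for $v_t=S_tv_0$ with $\|v_0\|\le1$, $\|\nabla v_0\|\le K$ and $\|\Delta v_0\|\le K^2$.

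Apply Lemma 2.4 to $v$ with $\lambda=0$, $q_k=0$, $\gamma=1$ and $\sigma=T=\ell$. For $|x|\le r$ we have $A(x)\ge(2\sqrt2\,r)^{-1}I$, so $\Gamma_r\le Cr\mathcal D$. Together with (2.9) and $\ell K\le1$, this gives
$$\int_0^\ell\|v_t\|_4^4\,dt\le Cr(K+\ell K^2+\ell r^{-3})+C\ell r^{-2}\le C(rK+\ell r^{-2}).$$
For $r=(\ell/K)^{1/3}\le1$ the right-hand side is at most $C(\ell K^2)^{1/3}$. The second inequality in (2.2) and Hölder's inequality now yield
$$\int_0^\ell\|v_t\|_\infty^2dt\le CK^{4/3}\int_0^\ell\|v_t\|_4^{4/3}dt\le CK^{4/3}\ell^{2/3}(\ell K^2)^{1/9}=C(\ell K^2)^{7/9}.\qquad∎$$

## 3 Exponential moment estimates below the ground state mass

The main result of this section is Proposition 3.3. We obtain exponential moments by tracking the growth of $L^p(\mathbb P)$-norms in $p$. Lemma 3.1 shows that this growth is at most linear for the kinetic energy. Lemma 3.2 shows that it is sublinear for the time integral of the potential energy.

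In this section $C$ may depend on $\mathcal O,T,\lambda,\xi,(q_k)$, but not on $p$ or on the local solution. We put
$$\theta=\lambda^+M/M_Q,\qquad R=1+\sup_{t\le\sigma}\|\nabla u_t\| .$$
Condition (1.1) says that $\theta<1$. We fix $\gamma\in(0,1)$ such that
$$1-\gamma-\theta e^{\gamma/2}>0 .\tag{3.1}$$

**Lemma 3.1.** *Assume Setting 2.1 and (1.1), and let $(u,\sigma)$ be a local solution. Then $\|R\|_{L^p(\mathbb P)}\le C\sqrt p$ for all $p\ge2$.*

*Proof.* By (2.5), $E\ge\frac12(1-\theta)\|\nabla u\|^2$. The drift in (2.7) is at most $\frac12\eta^2M$, and the martingale has quadratic variation at most $\eta^2MTR^2$. Thus (2.6) and $R\ge1$ give
$$\|R\|_{L^{2p}(\mathbb P)}^2\le C+C\sqrt p\,\|R\|_{L^p(\mathbb P)}\le C\sqrt p\,\|R\|_{L^{2p}(\mathbb P)} .$$
Since $R$ is bounded, we may divide by its norm. ∎

**Lemma 3.2.** *Assume Setting 2.1 and (1.1), and let $(u,\sigma)$ be a local solution. Then for all $p\ge2$*
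$$\Big\|\int_0^\sigma\|u_t\|_4^4\,dt\Big\|_{L^p(\mathbb P)}\le Cp^{2/(2+\gamma)} .$$

*Proof.* Let $r\in(0,1]$ and let $\psi,A,\mathcal D$ be as in Lemma 2.4. Since $|\nabla\log\psi|\le\gamma/(2r)$, Lemma 2.3 applies to $\psi(\cdot-y)$ with $L=e^{\gamma/2}$. It gives, for every $y$,
$$\lambda^+\int\psi(x-y)\rho(x)^2dx\le2\theta e^{\gamma/2}\int\psi(x-y)|\nabla f(x)|^2dx+Cr^{-2-\gamma}.$$
Moreover $A\ge(1-\gamma)\psi I$, and $\psi(x)\ge(2r^2)^{-\gamma/2}$ for $|x|\le r$. Hence (3.1) implies
$$\mathcal D\ge C^{-1}r^{-\gamma}\Gamma_r-Cr^{-2-\gamma}.$$
Lemma 2.4 and (2.9) now show that
$$\int_0^\sigma\|u_t\|_4^4\,dt\le Cr^\gamma(R^2+|\mathcal M_\sigma|)+Cr^{-2}.$$
By Lemma 3.1 and (2.6), the $L^p(\mathbb P)$-norm of the right-hand side is at most $C(r^\gamma p+r^{-2})$. Take $r=p^{-1/(2+\gamma)}$. ∎

We now combine Lemma 3.2 at low frequencies with Lemma 2.5 at high frequencies.

**Proposition 3.3.** *Assume Setting 2.1 and (1.1), let $(u,\sigma)$ be a local solution, and let $\delta=\gamma/(40+20\gamma)$. Then for all $p\ge2$*
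$$\Big\|\int_0^\sigma\|u_t\|_\infty^2\,dt\Big\|_{L^p(\mathbb P)}\le Cp^{1-\delta}.\tag{3.2}$$
*In particular, for every $c>0$ the expectation $\mathbb E\exp(c\int_0^\sigma\|u_t\|_\infty^2dt)$ is bounded uniformly over all local solutions.*

*Proof.* Fix $p\ge2$ and $\kappa_0\ge1$, and put $K_0=\kappa_0\sqrt p$. For $t\le\sigma$ we have, with convergence in $D$,
$$u_t=e^{\Delta/K_0^2}u_t+\sum_{K\in\{K_0,2K_0,4K_0,\dots\}}\Psi_KS_tw_t .\tag{3.3}$$
By (2.4), the Cauchy–Schwarz inequality in time, and Lemma 3.2,
$$\Big\|\int_0^\sigma\|e^{\Delta/K_0^2}u_t\|_\infty^2dt\Big\|_{L^p(\mathbb P)}\le CK_0\,p^{1/(2+\gamma)}=C\kappa_0\,p^{1-10\delta}.\tag{3.4}$$

Next consider $K=\kappa\sqrt p$ with $\kappa\ge1$. Put $\ell=\kappa^{-3/2}p^{-1}$, so that $\ell\le1/K$ and $\ell K^2=\kappa^{1/2}$. Let $\lfloor t\rfloor$ be the largest multiple of $\ell$ not exceeding $t$. For a process $g$ write
$$[g]=\Big\|\Big(\int_0^T\|g_t\|_\infty^2dt\Big)^{1/2}\Big\|_{L^{2p}(\mathbb P)}.$$
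Minkowski's inequality gives $[g]\le\sqrt T\sup_t\|g_t\|_{L^{2p}(\mathbb P;L^\infty)}$. Decompose
$$w_t=w_{\lfloor t\rfloor}+a_t+z_t,$$
where $a_t$ and $z_t$ are the increments over $[\lfloor t\rfloor,t]$ of the Lebesgue integral and of the stochastic integral in (2.1). We estimate the three parts in turn.

Lemma 2.5 applies pathwise on each of at most $1+T/\ell$ intervals. Together with Lemma 3.1 it gives
$$[\Psi_KS_\cdot w_{\lfloor\cdot\rfloor}]\le C(\ell K^2)^{-1/9}\|R\|_{L^{2p}(\mathbb P)}\le C\kappa^{-1/18}\sqrt p .$$
By (2.2), $\|\Phi(u_s)\|\le CR^2$. Hence the first bound in (2.11) gives
$$[\Psi_KS_\cdot a]\le CK\ell\,\|R^2\|_{L^{2p}(\mathbb P)}\le CK\ell p=C\kappa^{-1/2}\sqrt p .$$
Finally, $\sum_k\|\nabla(q_ku_s)\|^2\le CR^2$. The second bound in (2.11) and (2.6) in $H^1_0$ give
$$[\Psi_KS_\cdot z]\le C\sqrt{p\ell}\,\|R\|_{L^{2p}(\mathbb P)}\le C\kappa^{-3/4}\sqrt p .$$

Summing over $\kappa=\kappa_0,2\kappa_0,\dots$, we see that the series in (3.3) has $[\,\cdot\,]$-norm at most $C\kappa_0^{-1/18}\sqrt p$. With (3.4), the left-hand side of (3.2) is therefore at most
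$$C(\kappa_0p^{1-10\delta}+\kappa_0^{-1/9}p).$$
The choice $\kappa_0=p^{9\delta}$ proves (3.2).

For integers $p\ge2$ we have $p!\ge(p/e)^p$. By (3.2), the $p$-th term in the series for the exponential moment is thus at most $(ecCp^{-\delta})^p$, which is summable. ∎

## 4 A perturbation estimate with downward jumps

The next lemma is a stochastic Gronwall inequality in the spirit of [20], [21, Section 2] and [22, Section 4]. We allow downward jumps, which will be caused by the projections in (1.4).

**Lemma 4.1.** *Let $c\ge0$, $p\ge2$, let $\vartheta\le T$ be a stopping time, and let $\alpha$, $a\ge0$, $b\ge0$ be progressively measurable and almost surely integrable on $[0,\vartheta]$. Let $Z\ge0$ have a deterministic initial value and satisfy on $[0,\vartheta]$*
$$Z_t=Z_0+\int_0^t\alpha_s\,ds+\mathcal M_t-\mathcal K_t,\qquad\alpha\le aZ+b,\qquad d\langle\mathcal M\rangle\le cZ(Z+b)\,dt,$$
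*where $\mathcal M$ is a continuous local martingale, $\mathcal K$ is adapted, right-continuous and nondecreasing, and $\mathcal M_0=\mathcal K_0=0$. Then, with $C$ depending only on $c,p,T$,*
$$\Big\|\sup_{t\le\vartheta}Z_t\Big\|_{L^p(\mathbb P)}\le C\Big\|\exp\int_0^\vartheta a_s\,ds\Big\|_{L^{2p}(\mathbb P)}\Big(Z_0+\Big\|\int_0^\vartheta b_s\,ds\Big\|_{L^{2p}(\mathbb P)}\Big).$$

*Proof.* Since $Z$ has no upward jumps, stopping and monotone convergence allow us to assume that $Z$ is bounded on $[0,\vartheta]$. Put
$$\tilde Z_t=Z_{t\wedge\vartheta}\exp\Big(-\int_0^{t\wedge\vartheta}a_s\,ds\Big),\qquad\bar b=\int_0^\vartheta b_s\,ds,\qquad\varphi(t)=\Big\|\sup_{s\le t}\tilde Z_s\Big\|_{L^{2p}(\mathbb P)}.$$
The product rule gives $\tilde Z_t\le Z_0+\bar b+\tilde{\mathcal M}_t$ for a continuous local martingale $\tilde{\mathcal M}$ with
$$\langle\tilde{\mathcal M}\rangle_t\le c\int_0^t\tilde Z_s^2\,ds+c\,\bar b\,\sup_{s\le t}\tilde Z_s .$$
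By (2.6) and the inequalities of Minkowski and Young,
$$\varphi(t)\le Z_0+C\|\bar b\|_{L^{2p}(\mathbb P)}+C\Big(\int_0^t\varphi(s)^2ds\Big)^{1/2}+\tfrac12\varphi(t).$$
Gronwall's inequality for $\varphi^2$ yields $\varphi(T)\le C(Z_0+\|\bar b\|_{L^{2p}(\mathbb P)})$. Hölder's inequality then removes the exponential weight. ∎

## 5 Strong convergence rates for focusing stochastic Schrödinger equations

Proposition 5.1 combines Sections 3 and 4 to construct the global solution. Setting 5.2 lists the properties of a discretization that we need. Lemma 5.3 bounds the approximations and their error up to a stopping time, and Proposition 5.4 removes the stopping time. Corollary 5.5 verifies Setting 5.2 for the two methods of Theorem 1.1. From now on $C$ may also depend on $p$.

**Proposition 5.1.** *Assume Setting 2.1 and (1.1). Then (1.2) has a unique mild solution on $[0,T]$ with continuous paths in $D$, and (1.3) holds.*

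*Proof.* Equation (2.1) is a stochastic differential equation for $w$ in the Hilbert space $D$. Its coefficients are Lipschitz continuous on bounded sets, because $H^2$ is an algebra. Truncation and Picard iteration give a unique maximal solution. For each $m>\|\Delta\xi\|$ it is a local solution up to $\sigma_m=T\wedge\inf\{t:\|\Delta u_t\|\ge m\}$.

Apply Itô's formula to $Z=\|\Delta w\|^2=\|\Delta u\|^2$. By (2.3), the hypotheses of Lemma 4.1 hold on $[0,\sigma_m]$ with $a=C(1+\|u\|_\infty^2)$, $b=0$ and $\mathcal K=0$. Proposition 3.3 therefore gives
$$\sup_m\mathbb E\sup_{t\le\sigma_m}\|\Delta u_t\|^p<\infty\qquad\text{for every }p .$$
Thus $\mathbb P(\sigma_m<T)\to0$, and the solution exists on $[0,T]$. Monotone convergence yields (1.3). ∎

**Setting 5.2.** Assume Setting 2.1 and (1.1), let $u$ be the solution from Proposition 5.1, and put $U=1+\sup_{t\le T}\|\Delta u_t\|$. Let $n\in\mathbb N$, $\tau=T/n$, $t_m=m\tau$, $L\ge1$ and $\varepsilon\in[\tau/L,L]$. Let $\mathcal H$ be either $D$ or $L^2$, equipped with an equivalent Hilbert norm $\|\cdot\|_*$. Let $\mathbb S\subset\mathcal H\cap L^\infty$ be a finite-dimensional complex subspace with $L^2$-orthogonal projection $P$, let $B$ be $L^2$-self-adjoint on $\mathbb S$, and let $\Pi:L^2\to\mathbb S$ be bounded and linear. Assume for all $s\in\mathbb R$, $f\in\mathcal H\cap L^\infty$, $z\in\mathbb S$, $g\in D$, $q\in H^2$ that
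$$\|e^{isB}Pf\|_*\le\|f\|_*,\qquad\|g\|_*+\|\Pi g\|_*+\|B\Pi g\|\le L\|\Delta g\|,\tag{5.1}$$
$$\big\||f|^2f\big\|_*\le L\|f\|_\infty^2\|f\|_*,\qquad\|qf\|_*\le L\|q\|_{H^2}\|f\|_*,\tag{5.2}$$
$$\|z-g\|_\infty^2\le L(\|z-g\|+\varepsilon\|z\|_*)(\|z\|_*+\|\Delta g\|),\tag{5.3}$$
$$\|\Pi g-g\|+\|B\Pi g-\Pi\Delta g\|\le L\varepsilon\|\Delta g\| .\tag{5.4}$$
Let $(Y_m)$ be given by (1.4) with $G=e^{i\tau B}$. For $t\in[t_m,t_{m+1})$ put
$$V_t=\exp\big(i\lambda(t-t_m)|Y_m|^2+i(W_t-W_{t_m})\big)Y_m,\qquad v_t=e^{-i(t-t_m)B}\Pi u_t,$$
and put $V_T=Y_n$, $v_T=\Pi u_T$. Let $\vartheta$ be the first time $t\in[0,T]$ at which
$$\|V_t\|_\infty+\|v_t\|_\infty\ge2\|u_t\|_\infty+1 .\tag{5.5}$$
Let $\Omega_0$ be the event that such a time exists, and put $\vartheta=T$ outside $\Omega_0$.

In the next two results the constants depend on the discretization only through $L$.

**Lemma 5.3.** *Assume Setting 5.2. Then for all $c>0$ and $p\ge2$ the expectation $\mathbb E\exp(c\int_0^\vartheta\|V_t\|_\infty^2dt)$ is bounded uniformly in the discretization, and*
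$$\Big\|\sup_{t\le\vartheta}\|V_t\|_*\Big\|_{L^p(\mathbb P)}\le C,\qquad\Big\|\sup_{t\le\vartheta}\|v_t-V_t\|\Big\|_{L^p(\mathbb P)}\le C\varepsilon .$$

*Proof.* For $t<\vartheta$ we have
$$1+\|V_t\|_\infty^2+\|v_t\|_\infty^2\le C(1+\|u_t\|_\infty^2).\tag{5.6}$$
The exponential moment bound thus follows from (1.3).

On $[t_m,t_{m+1})$ we have $|V_t|=|Y_m|$ pointwise, and Itô's formula gives
$$dV=\Phi(V)\,dt+\sum_kiq_kV\,d\beta_k\qquad\text{in }\mathcal H .$$
At each grid time $t_m>0$, both $V$ and $v$ are obtained from their left limits by applying $e^{i\tau B}P$. This map is a contraction for $\|\cdot\|$ and for $\|\cdot\|_*$. Hence $\|V\|_*^2$ and $\|v-V\|^2$ can only jump downwards.

By (5.2) and (5.6), Lemma 4.1 applies to $Z=\|V\|_*^2$ with $a=C(1+\|u\|_\infty^2)$ and $b=0$. Since $\|V_0\|_*\le L\|\Delta\xi\|$, the bound for $\|V\|_*$ follows from (1.3).

We turn to $e=v-V$. By (5.1) and (5.4), for $g\in D$ and $s\in[0,\tau]$,
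$$\|e^{-isB}\Pi g-g\|\le\tau\|B\Pi g\|+\|\Pi g-g\|\le C\varepsilon\|\Delta g\| .\tag{5.7}$$
In particular $\|v_t-u_t\|\le C\varepsilon\|\Delta u_t\|$. On $[t_m,t_{m+1})$, with $s=t-t_m$, we have
$$de=\big(\Phi(v)-\Phi(V)+\zeta\big)dt+\sum_k(iq_ke+\zeta_k)\,d\beta_k,$$
where
$$\zeta=ie^{-isB}(\Pi\Delta-B\Pi)u+\big(e^{-isB}\Pi\Phi(u)-\Phi(u)\big)+\big(\Phi(u)-\Phi(v)\big),$$
$$\zeta_k=\big(e^{-isB}\Pi(iq_ku)-iq_ku\big)+iq_k(u-v).$$
We use the elementary bound
$$\|\Phi(f)-\Phi(g)\|\le C(1+\|f\|_\infty^2+\|g\|_\infty^2)\|f-g\| .$$
Together with (2.3), (5.4), (5.6) and (5.7), it gives for $t<\vartheta$
$$\|\zeta\|^2+\sum_k\|\zeta_k\|^2\le C\varepsilon^2(1+\|\Delta u_t\|)^6 .$$
Now apply Itô's formula to $Z=\|e\|^2$. Its drift is at most $aZ+b$, where
$$a=C(1+\|u\|_\infty^2),\qquad b=C\varepsilon^2(1+\|\Delta u\|)^6 .$$
Since $\langle e,iq_ke\rangle=0$, its martingale part is $2\sum_k\int\langle e,\zeta_k\rangle\,d\beta_k$, whose quadratic variation has density at most $CZb$. Finally, $\|e_0\|=\|P(\Pi\xi-\xi)\|\le C\varepsilon$. Lemma 4.1 and (1.3) give the remaining estimate. ∎

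The next proposition shows that stopping is so unlikely that the mass bound suffices on $\Omega_0$.

**Proposition 5.4.** *Assume Setting 5.2. Then for every $p\in(0,\infty)$*
$$\Big(\mathbb E\max_{m\le n}\|u_{t_m}-Y_m\|^p\Big)^{1/p}\le C\varepsilon .$$

*Proof.* We may assume $p\ge4$. Put
$$e^*=\sup_{t\le\vartheta}\|v_t-V_t\|,\qquad V^*=\sup_{t\le\vartheta}\|V_t\|_*,\qquad\omega=\max_{m<n}\sup_{t\in[t_m,t_{m+1}]}\|u_t-u_{t_m}\| .$$
The $L^2$-norm of the drift of $u$ is at most $CU^3$, and $\sum_k\|q_ku\|^2\le C$. Applying (2.6) on each subinterval and summing, we get
$$\mathbb E\,\omega^p\le C\tau^p+Cn\tau^{p/2}\le C\varepsilon^{p/4}.$$

On $\Omega_0$, inequality (5.5) holds at $t=\vartheta$ by right-continuity. Let $t_m$ be the last grid point not exceeding $\vartheta$. Then $\|V_\vartheta\|_\infty=\|Y_m\|_\infty$, and so
$$1\le\|Y_m-u_\vartheta\|_\infty+\|v_\vartheta-u_\vartheta\|_\infty .$$
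Both $Y_m$ and $v_\vartheta$ belong to $\mathbb S$. By (5.1) and (5.7) they satisfy
$$\|Y_m-u_\vartheta\|\le e^*+C\varepsilon U+\omega,\qquad\|Y_m\|_*\le V^*,$$
$$\|v_\vartheta-u_\vartheta\|\le C\varepsilon U,\qquad\|v_\vartheta\|_*\le CU .$$
Therefore (5.3) yields
$$\mathbf 1_{\Omega_0}\le C\big(e^*+\omega+\varepsilon(U+V^*)\big)(U+V^*).$$
By Lemma 5.3, (1.3) and Hölder's inequality, the $L^{4p}(\mathbb P)$-norm of the right-hand side is at most $C\varepsilon^{1/4}$. Hence $\mathbb P(\Omega_0)\le C\varepsilon^p$.

The scheme (1.4) does not increase the $L^2$-norm, and $\|u_t\|=\|\xi\|$. Consequently
$$\max_{m\le n}\|u_{t_m}-Y_m\|\le e^*+C\varepsilon U+2\|\xi\|\mathbf 1_{\Omega_0},$$
and the claim follows from Lemma 5.3. ∎

It remains to check the assumptions for the two discretizations.

**Corollary 5.5.** *The error bounds (i) and (ii) of Theorem 1.1 hold.*

*Proof.* By Proposition 5.4 it suffices to verify (5.1)–(5.4) with $L$ independent of $n$, $N$ and $h$.

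*(i)* Take $\mathcal H=D$, $\|\cdot\|_*=\|\Delta\cdot\|$, $B=\Delta|_{\mathbb S}$, $\Pi=P$ and $\varepsilon=N^{-1}+n^{-1}$. Then (5.1) is immediate, (5.2) is (2.3), and (5.3) follows from (2.2). The $k$-th Dirichlet eigenvalue is at least $2\pi k/|\mathcal O|$ by [26]. Together with $B\Pi=\Pi\Delta$, this gives (5.4).

*(ii)* Let $R_h$ be the Ritz projection, so that $\Delta_hR_hg=P\Delta g$ for $g\in D$. We use the standard estimates [4]
$$\|R_hg-g\|+h\|R_hg-g\|_\infty\le Ch^2\|\Delta g\|,\qquad\|\Delta_hz\|\le Ch^{-2}\|z\|\tag{5.8}$$
for $g\in D$ and $z\in\mathbb S$. The $L^\infty$-bound follows from the $L^2$-bound, the interpolation error estimate and an inverse inequality. Take $\mathcal H=L^2$, $\varepsilon=h+\tau^{2/3}$, and
$$\|f\|_*^2=\|\Delta_hPf\|^2+h^{-4}\|f-Pf\|^2,\qquad B=\tfrac2\tau\arctan\big(\tfrac\tau2\Delta_h\big),\qquad\Pi=E_hR_hE_0 .$$
Here $E_0$ and $E_h$ are the spectral projections of $-\Delta$ and $-\Delta_h$ onto $[0,1/\varepsilon]$. Then $e^{i\tau B}=G$.

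The first inequality in (5.1) holds because $B$ commutes with $\Delta_h$. By (5.8),
$$\|f\|_*\le Ch^{-2}\|f\|,\qquad\|g\|_*\le\|R_hg\|_*+\|g-R_hg\|_*\le C\|\Delta g\| .\tag{5.9}$$
Also $\|B\Pi g\|\le\|\Delta_h\Pi g\|=\|\Pi g\|_*\le\|\Delta g\|$. This proves (5.1).

For $z\in\mathbb S$ let $\tilde z=\Delta^{-1}\Delta_hz\in D$. Then $R_h\tilde z=z$ and $\|\Delta\tilde z\|=\|z\|_*$, so
$$\|z-\tilde z\|+h\|z-\tilde z\|_\infty\le Ch^2\|z\|_* .$$
Applying the first inequality in (2.2) to $\tilde z-g$ and using $h^2\le C\varepsilon$, we obtain (5.3).

To prove (5.2), let $f\in L^\infty$, $z=Pf$ and $g=e^{h^2\Delta}f$. Then $\|g\|_\infty\le\|f\|_\infty$ by (2.4). Writing $f=\tilde z+(f-\tilde z)$ and using the spectral theorem, we get
$$\|\Delta g\|+h^{-2}\|f-g\|\le2\|\Delta\tilde z\|+2h^{-2}\|f-\tilde z\|\le C\|f\|_* .$$
Hence (5.9) and (2.3) give
$$\big\||f|^2f\big\|_*\le C\|\Delta(|g|^2g)\|+Ch^{-2}\big\||f|^2f-|g|^2g\big\|\le C\|f\|_\infty^2\|f\|_* .$$
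The bound for $qf$ follows in the same way from $qf=qg+q(f-g)$.

Finally, for $g\in D$,
$$\|\Pi g-g\|\le\|(E_h-I)R_hE_0g\|+\|(R_h-I)E_0g\|+\|(E_0-I)g\|\le C\varepsilon\|\Delta g\| .$$
Moreover,
$$B\Pi g-\Pi\Delta g=(B-\Delta_h)\Pi g+E_h(P-R_h)\Delta E_0g .$$
Since $|\arctan x-x|\le|x|^3/3$, the first term has norm at most $\tau^2\varepsilon^{-2}\|\Delta g\|$. By (5.8), the second has norm at most $Ch^2\|\Delta^2E_0g\|\le Ch^2\varepsilon^{-1}\|\Delta g\|$. As $\tau^2\le\varepsilon^3$ and $h\le\varepsilon$, this proves (5.4). ∎
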